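\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\epsilon}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\opt}{\mathrm{OPT}}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\exc}{ex}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Inf}{Inf}

\title{\bfseries Power-of-2 Policies Are Best Possible for\\
Periodic Multi-Stage Joint Replenishment}
\author{Claude}
\date{Autonomous unpublished manuscript}

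\begin{document}
\maketitle

\begin{abstract}
\noindent
Power-of-$2$ policies have been the standard method for coordinating replenishment cycles since the 1980s. In multi-stage systems with joint ordering costs, they come within factor $\frac{1}{\sqrt2\ln 2}\approx 1.0201$ of optimal, and within factor $\frac{1}{\ln 2}\approx 1.4427$ under resource constraints. Both guarantees were recently improved for the single-stage joint replenishment problem, which raises the question of whether they can be improved in general.

\medskip\noindent
We prove that, for periodic nested policies, both constants are exact approximation thresholds. Improving either one by any fixed amount is Unique-Games-hard, and hence NP-hard by the recently announced proof of the Unique Games Conjecture. The main ingredient is a rigidity lemma: on a suitable set of rational numbers, no divisibility-preserving rounding with few distinct values is better than rounding to powers of $2$. We also show that most of the loss under resource constraints comes from equal spacing of orders. With time-varying intervals, one attains a factor arbitrarily close to $\frac{1}{2\ln^2 2}\approx 1.0407$ in every network, and this is the exact gap of the classical convex relaxation.
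\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

A basic task in inventory management is to choose how often each commodity in a production or distribution system should be replenished. In isolation, every commodity has an ideal time interval that balances its ordering and holding costs. Within a system, these intervals interact. Consecutive stages must be synchronized, commodities share setups, and orders consume limited resources. The central algorithmic question is how much has to be lost in order to coordinate them efficiently.

\paragraph{Classical work.}
The best-known answer is to solve a convex relaxation and round every interval to a common base multiplied by a power of $2$ \citep{MaxwellM85,Roundy85,Roundy86}. This method loses a factor of at most $\frac{1}{\sqrt2\ln2}$, Roundy's ``98\% effectiveness''. Much of its appeal is its generality, since the same constant holds for arbitrary acyclic networks and for family or submodular ordering costs \citep{Roundy86,FedergruenQZ92}. Under resource constraints, the corresponding constant is $\frac1{\ln2}$ \citep{Roundy89,TeoB01}.

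\paragraph{Recent advances.}
For the joint replenishment problem, which has one stage and one shared setup, neither constant is optimal. \citet{Segev23} obtained an approximation scheme for the unconstrained problem. Under resource constraints, he improved $\frac1{\ln2}$ first to $1.417$ and then to $\frac{5}{6\ln2}<1.2023$ \citep{Segev25a,Segev26}.

\paragraph{Multi-stage joint replenishment.}
These results suggest that power-of-$2$ rounding might eventually be replaced by a better mechanism in all the systems to which it applies. We show that, among periodic nested policies, no such mechanism runs in polynomial time. Both of Roundy's constants are determined by the computational complexity of the problem.

\subsection{Model formulation}\label{subsec:model}

\paragraph{Commodities and stages.}
There are $n$ commodities. A \emph{periodic} policy $T\in\bbR_{++}^n$ orders commodity $i$ at times $0,T_i,2T_i,\ldots$, at a long-run average cost of $\frac{K_i}{T_i}+H_iT_i$, where $K_i\ge0$ and $H_i>0$. The stages are described by an acyclic set of arcs $\mathcal A$. As in \citet{MaxwellM85}, policies must be \emph{nested}: for every $(i,j)\in\mathcal A$, commodity $j$ is ordered whenever $i$ is. Equivalently, $T_i/T_j\in\bbN=\{1,2,\ldots\}$. Any integer ratio is allowed.

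\paragraph{Joint ordering costs.}
We are given an explicit list $\mathcal F$ of families $S\subseteq[n]$. Family $S$ incurs a cost of $K_S\ge 0$ at each moment when at least one of its members is ordered. For a finite set $Y\subseteq\bbR_{++}$, let
\[
\dens(Y)=\lim_{\Delta\to\infty}\frac1\Delta\,\Big|(0,\Delta]\cap\bigcup_{y\in Y}y\bbN\Big| .
\]
The \emph{multi-stage joint replenishment problem} asks for a periodic nested policy that minimizes
\[
F(T)=\sum_{S\in\mathcal F}K_S\cdot\dens(\{T_i:i\in S\})+\sum_{i\in[n]}\Big(\frac{K_i}{T_i}+H_iT_i\Big).
\]

\paragraph{Incorporating resource constraints.}
In the \emph{resource-constrained} problem, we also require $\sum_{i\in[n]}\frac{\alpha_{ir}}{T_i}\le1$ for every resource $r$, where $\alpha_{ir}\ge0$. All data are rational. To avoid degeneracy, every commodity has $K_i>0$ or consumes some resource. The model of \citet{Segev26} is the case $\mathcal A=\emptyset$, $\mathcal F=\{[n]\}$.

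\subsection{Known approximability results}

\paragraph{The classical guarantees.}
We recall the upper bounds in the randomized form of \citet{TeoB01}. Consider the convex relaxation
\begin{equation}\label{eqn:P}\tag{P}
\begin{aligned}
\min\quad&\sum_{S\in\mathcal F}\frac{K_S}{\min_{i\in S}T_i}+\sum_{i\in[n]}\Big(\frac{K_i}{T_i}+H_iT_i\Big)\\
\text{s.t.}\quad&T_i\ge T_j\quad\forall\,(i,j)\in\mathcal A,\qquad
\sum_{i\in[n]}\frac{\alpha_{ir}}{T_i}\le1\quad\forall\,r .
\end{aligned}
\end{equation}
Round an optimal solution $T^*$ up to the grid $2^{\Theta+\bbZ}$, where $\Theta\sim U[0,1]$. The resulting policy is nested and resource-feasible, and the density of each family is that of its most frequent member. In expectation, holding costs are multiplied by $\frac1{\ln2}$ and ordering costs by $\frac1{2\ln2}$. Without resource constraints, we may then divide all intervals by $\sqrt2$, which makes both multipliers $\frac1{\sqrt2\ln2}$.

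\paragraph{Recent progress.}
Besides the results mentioned above, approximation schemes are known for joint replenishment with a constant number of resources \citep{Segev25a}, and for unconstrained joint replenishment with time-varying policies \citep{Segev25b}. All of these results concern a single stage and a single family.

\paragraph{Hardness results.}
Computing an exactly optimal periodic policy is strongly NP-hard already for joint replenishment \citep{CohenHillelY18,TuisovY20}; see also \citet{SchulzT20}. These results give no constant-factor lower bound.

Our reduction starts from Unique Games. An instance is a bipartite multigraph in which every edge $(u,v)$ carries a permutation $\pi_{uv}$ of $[R]$. A labeling $\sigma$ satisfies this edge when $\sigma(u)=\pi_{uv}(\sigma(v))$, and the \emph{value} of the game is the largest fraction of edges satisfied by one labeling. \citet{Khot02} conjectured that for every $\xi>0$ there is an $R$ for which it is NP-hard to distinguish value at least $1-\xi$ from value at most $\xi$. A proof was announced by \citet{OpenAI26}. We call a problem \emph{Unique-Games-hard} if this statement implies its NP-hardness. Our arguments do not use that preprint, which is needed only to read ``Unique-Games-hard'' as ``NP-hard''.

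\subsection{Main contributions}

Our main results match both classical guarantees.

\begin{theorem}\label{thm:unconstrained}
For every $\eps>0$, it is Unique-Games-hard to approximate the multi-stage joint replenishment problem, without resource constraints, within factor $\frac1{\sqrt2\ln2}-\eps$.
\end{theorem}

\begin{theorem}\label{thm:constrained}
For every $\eps>0$, it is Unique-Games-hard to approximate the resource-constrained problem within factor $\frac1{\ln2}-\eps$, even when each resource is consumed by a single commodity.
\end{theorem}

In both theorems, the families and the connected components of the network have size bounded in terms of $\eps$. The two theorems share one proof, which has three parts.

\paragraph{Doubling chains.}
In Section~\ref{sec:chains}, we consider a serial system whose ideal intervals double from one stage to the next. We show that every odd factor in the ratio of consecutive intervals carries a cost, proportional to its logarithm.

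\paragraph{Rigidity.}
In Section~\ref{sec:rigidity}, the ideal intervals are rational numbers with small prime factors, and the arcs are their divisibility relations. The ideal policy is therefore nested, but it uses very many distinct intervals. We prove that a policy with few distinct intervals cannot beat power-of-$2$ rounding. Roughly, suppose that small odd primes account for a fraction $\gamma$ of the logarithmic growth of its intervals. A fixed-point argument finds a $1-\gamma$ fraction of the commodities whose rounding errors are equidistributed, just as they are under power-of-$2$ rounding. Whatever is saved on the remaining fraction is lost along doubling chains.

\paragraph{The reduction.}
In Section~\ref{sec:reduction}, we link many copies of this network by families. A good labeling of a unique game lets every copy use a slightly rescaled ideal policy at a negligible joint ordering cost. If there is no good labeling, most copies must use few distinct intervals, and rigidity applies.

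\paragraph{Time-varying policies.}
In Section~\ref{sec:varying}, we show that Theorem~\ref{thm:constrained} depends on orders being equally spaced.

\begin{theorem}\label{thm:varying}
For every $\eps>0$, one can compute in polynomial time a nested, resource-feasible, time-varying policy of cost at most $\frac{1+\eps}{2\ln^22}\cdot\opt\eqref{eqn:P}$. The constant $\frac1{2\ln^22}<1.0407$ is best possible relative to~\eqref{eqn:P}, even for serial systems without families.
\end{theorem}

Throughout the paper, $\log$ denotes the base-$2$ logarithm.

\section{Doubling Chains}\label{sec:chains}

In this section, we introduce notation that treats both theorems at once, and bound the cost of odd factors along a doubling chain. This is the only step of the analysis in which the two settings need separate arguments.

\subsection{Normalized costs: Preliminaries}

\paragraph{The penalty function.}
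A commodity with ideal interval $t$ and actual interval $zt$ will pay a multiple of $c(z)$. The function $c$ and the target ratio $\rho$ are as follows:
\begin{align*}
&\text{unconstrained setting:}&&c(z)=\tfrac12\big(z+\tfrac1z\big),&&\rho=\tfrac1{\sqrt2\ln2};\\
&\text{constrained setting:}&&c(z)=z\text{ for }z\ge1,\quad c(z)=\infty\text{ for }z<1,&&\rho=\tfrac1{\ln2}.
\end{align*}
In both settings, $c(z)\ge\max\{1,\frac z2,\frac1{2z}\}$.

\paragraph{Phase cost and excess.}
We split $c$ into the \emph{phase cost} $h(z)=\min_{k\in\bbZ}c(2^kz)\ge1$ and the \emph{excess} $\exc(z)=c(z)-h(z)\ge0$. The phase cost depends only on $\log z$ modulo $1$, and direct integration gives $\int_0^1h(2^\theta)\,\mathrm d\theta=\rho$ in both settings.

\subsection{The cost of odd factors}

Let $\odd(k)$ be the largest odd divisor of $k$.

\begin{lemma}\label{lem:chain}
Suppose that $z_0,\ldots,z_X>0$ satisfy $z_s=z_{s-1}\cdot\frac{k_s}2$, where $k_s\in\bbN$. Then
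\[
\sum_{s=0}^X\exc(z_s)\;\ge\;(\rho-1)\cdot\sum_{s=1}^X\log\odd(k_s)-2 .
\]
\end{lemma}

\paragraph{Proof for the unconstrained setting.}
If $|\log z|=\frac12+y$ with $y\ge0$, then
\[
\exc(z)\ge c(2^{y+1/2})-c(2^{y-1/2})=\frac{\sinh(y\ln2)}{\sqrt2}\ge0.49y .
\]
Put $e_s=\log z_s$, and define the \emph{charge} of step $s$ as $\chi_s=(e_s-\frac12)^++(-\frac12-e_{s-1})^+$. It follows that $\sum_s\exc(z_s)\ge0.49\sum_s\chi_s$. Since $\rho-1<0.0202<0.49\cdot0.042$, it suffices to prove
\begin{equation}\label{eqn:charges}
\sum_s\chi_s\ge0.042\sum_s\log\odd(k_s)-0.2 .
\end{equation}

A step with $k_s\ge5$ has $\chi_s\ge e_s-e_{s-1}-1=\log k_s-2\ge0.042\log k_s+0.2$. Deleting these steps splits the sequence into runs, with at most one more run than deleted steps. As $0.042\log3<0.067$, inequality~\eqref{eqn:charges} follows once we show that a run containing $N$ steps with $k_s=3$ has total charge at least $0.067N-0.2$.

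Let $\alpha=\log\frac32=0.58496\ldots$, and let $\|\cdot\|$ denote distance to the nearest integer. When $k_s=3$, the interval $[e_{s-1},e_s]$ has length $\alpha$. Writing $\theta_s$ for its midpoint, we have
\[
\chi_s\ge\tfrac\alpha2-\|\theta_s-\tfrac12\| .
\]
Indeed, the first term of $\chi_s$ gives this bound when the point of $\frac12+\bbZ$ nearest to $\theta_s$ is positive, and the second term gives it otherwise.

Steps with $k_s\in\{1,2,4\}$ do not change $e_s$ modulo $1$. Hence, the $N$ midpoints form an arithmetic progression with difference $\alpha$ on the circle $\bbR/\bbZ$. If a group of at least two midpoints leaves no gap longer than $g$, the two that flank $\frac12$ have total charge at least $\alpha-g$. Three consecutive midpoints have $g=1-\alpha$, and thus charge at least $0.169$. Five consecutive midpoints have $g=2-3\alpha$, and thus charge at least $0.339>5\cdot0.067$. Split the $N$ steps into groups of five and one remainder. The remainder falls short of $0.067$ per step by at most $\max\{2\cdot0.067,\ 4\cdot0.067-0.169\}<0.2$ in total. \qed

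\paragraph{Proof for the constrained setting.}
We may assume that all $z_s\ge1$. Here, $h(z)$ is the unique point of $z\cdot2^{\bbZ}$ in $[1,2)$. Let $\lambda=1.404$, noting that $2(\rho-1)\log3=1.4033\ldots<\lambda$. We need the next claim, proved in Section~\ref{subsec:orbit}.

\begin{claim}\label{clm:orbit}
Any $N$ consecutive terms of an orbit of the map $x\mapsto h(3x)$ on $[1,2)$ have sum at least $\lambda N-1$.
\end{claim}

Steps in which $k_s$ is a power of $2$ do not change $h(z_s)$. Number the other steps $1,\ldots,N$. Let $o_j\ge3$ be the odd part of the $j$-th one, and let $x_j$ and $x_{j+1}$ be the values of $h$ before and after it. This step ends at a value of at least $x_jo_j/2$, whose excess is therefore at least $x_jo_j/2-x_{j+1}$. Telescoping,
\[
\sum_s\exc(z_s)\ge\sum_{j=1}^Nx_j\Big(\frac{o_j}2-1\Big)-1\ge\sum_{j=1}^N\frac{x_j+o_j-3}2-1 .
\]
Cut the sequence $x_1,\ldots,x_N$ after each $j$ with $o_j\ge5$. Applying Claim~\ref{clm:orbit} to each piece gives
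\[
\sum_s\exc(z_s)\ge\sum_{j=1}^N\frac{\lambda+o_j-3-\one[o_j\ge5]}2-\frac32 .
\]
Each summand is at least $(\rho-1)\log o_j$. For $o_j=3$, this is the choice of $\lambda$. For $o_j=5$, the two sides are $1.202$ and less than $1.03$, and beyond $5$ the summand grows faster than $(\rho-1)\log o_j$. \qed

\subsection{Proof of Claim~\ref{clm:orbit}}\label{subsec:orbit}

On a logarithmic scale, the map is an irrational rotation. Every orbit, extended in both directions, therefore splits into \emph{excursions}, each beginning at a point $x\in[1,\frac98)$ and ending just before the next such point. There are two types.
\begin{itemize}
\item \emph{Long, when $x<\frac{256}{243}$.} The terms are $x\cdot(1,\frac32,\frac98,\frac{27}{16},\frac{81}{64},\frac{243}{128},\frac{729}{512})$, and the next excursion begins at $\frac{2187}{2048}x$.
\item \emph{Short, when $x\ge\frac{256}{243}$.} The terms are the first five of these, and the next excursion begins at $\frac{243}{256}x$.
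\end{itemize}

Define the \emph{surplus} of a block of terms as its sum minus $\lambda$ times its length. A long excursion has surplus at least $9.9-7\lambda>0$. A short one has surplus $\frac{421}{64}x-7.02>-0.1$, and this is positive when it follows a long excursion, since then $x\ge\frac{2187}{2048}$. Thus, an excursion with negative surplus is short and immediately follows another short one. The latter begins at a point of value at least $(\frac{256}{243})^2$, so its surplus exceeds $0.2$. It follows that any sequence of consecutive whole excursions has surplus at least $-0.1$.

Within an excursion, the surpluses of the individual terms are at least
\[
-0.404,\quad0.096,\quad-0.279,\quad0.283,\quad-0.139,\quad0.494,\quad0.019 .
\]
Hence, a contiguous part of an excursion has surplus at least $-0.6$, and at least $-0.3$ if it omits the first term. Any block consists of a part that omits a first term, then whole excursions, then an initial part, where each of the three may be empty. Its surplus is at least $-0.3-0.1-0.6=-1$. \qed

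\section{Rigidity of Nested Policies}\label{sec:rigidity}

In this section, we construct a network whose ideal policy is nested and has average cost $1$. We then prove that any nested policy with few distinct intervals on two boundary layers has average cost nearly $\rho$ or more.

\subsection{The divisibility network}

\paragraph{Ideal intervals.}
The network has three integer parameters, $P$, $M$ and $X$. Let $3=p_1<\cdots<p_d$ be the odd primes up to $P$. For $b\in\bbZ^d$, write $p^b=\prod_jp_j^{b_j}$ and $\ell(b)=\log p^b$. Let $w=\ell(\one)$, where $\one$ is the all-ones vector. Put $L=MX$ and $\mathcal B=\{0,\ldots,L-1\}^d$, and define
\[
V=\{2^{-a}p^b:a\in\bbZ,\ b\in\mathcal B\}\cap[1,2^{X+1}) .
\]
We call $b$ the \emph{exponent} of $2^{-a}p^b$. For $0\le s\le X$, the \emph{layer} $V_s=V\cap[2^s,2^{s+1})$ contains exactly one point of each exponent. Thus $|V|=(X+1)L^d$, and the points with a given exponent form a doubling chain from $V_0$ to $V_X$.

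\paragraph{Nested maps.}
A map $T:V\to\bbR_{++}$ is \emph{nested} if $T(t')/T(t)\in\bbN$ whenever $t'/t\in\bbN$. We write $z_t=T(t)/t$. The map is \emph{$(C,\delta)$-coarse} if, outside a set of at most $\delta L^d$ \emph{exceptional} points, it takes at most $C$ distinct values on $V_0\cup V_X$.

\begin{lemma}\label{lem:rigidity}
For every $\eps\in(0,\frac1{10})$, there exist $P$, $M$ and $\delta>0$ with the following property. For every $C$ and all sufficiently large $X$, every nested $(C,\delta)$-coarse map satisfies
\[
\frac1{|V|}\sum_{t\in V}c(z_t)\ge\rho-5\eps .
\]
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:rigidity}}

\paragraph{Choice of parameters.}
By Weyl's theorem, averages of a Riemann-integrable function along an irrational rotation converge to its integral, uniformly in the starting point \citep{KuipersN74}. Since $\log 3$ is irrational, there is a constant $B$, depending only on $\eps$, such that
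\begin{equation}\label{eqn:weyl}
\sum_{j=0}^{N-1}h(z/3^j)\ge(\rho-\eps)N-B\qquad\text{for all }z>0\text{ and }N\in\bbN .
\end{equation}
Choose $P\ge3$ with $\log P\ge4B/\eps$, which determines $d$ and $w$. Then set
\[
M=\Big\lceil\frac{2d}\eps\Big\rceil,\qquad\kappa=\frac{\eps}{4dw^2M},\qquad\delta=\kappa^d,\qquad E=\Big\lceil\frac{\eps X}w\Big\rceil .
\]
Asymptotic notation refers to $X\to\infty$, with $\eps$ and $C$ fixed. We may assume that the average of $c(z_t)$ is at most $2$. Consequently,
\begin{equation}\label{eqn:Z}
|\log z_t|\le Z:=\log(4|V|)=O(\log X)\qquad\text{for all }t\in V .
\end{equation}

\paragraph{Prime factors of the policy.}
Whenever $T(t)/T(1)$ is rational, let $\omega(t)\in\bbZ^d$ list the multiplicities of $p_1,\ldots,p_d$ in this number. Put $\Omega=\omega(2^X)$. Since $T(2^X)/T(1)$ is an integer, $\Omega\ge0$ and $\ell(\Omega)\le X+2Z$. Coarseness is used only in the next claim, proved in Section~\ref{subsec:flat}.

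\begin{claim}\label{clm:flat}
All ratios $T(t)/T(1)$ are rational. Moreover, $\|\omega(t)\|_\infty\le E$ for every $t\in V_0$, and $\|\omega(t)-\Omega\|_\infty\le E$ for every $t\in V_X$.
\end{claim}

By nestedness, $\omega(t)\le\omega(t')$ coordinatewise whenever $t'/t\in\bbN$. Every point lies on a doubling chain from $V_0$ to $V_X$, and therefore
\begin{equation}\label{eqn:sandwich}
-E\one\le\omega(t)\le\Omega+E\one\qquad\text{for all }t\in V .
\end{equation}

\paragraph{Bounding the excess.}
Consider a doubling chain with endpoints $t\in V_0$ and $t'\in V_X$. The odd part of $T(t')/T(t)$ has logarithm at least $\ell(\omega(t')-\omega(t))\ge\ell(\Omega)-2wE$. Applying Lemma~\ref{lem:chain} to all $L^d$ chains,
\begin{equation}\label{eqn:excess}
\sum_{t\in V}\exc(z_t)\ge(\rho-1)L^d\big(\ell(\Omega)-2wE\big)-2L^d .
\end{equation}

\paragraph{Bounding the phase cost.}
The complementary bound, proved in Section~\ref{subsec:phase}, improves as $\ell(\Omega)$ decreases.

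\begin{claim}\label{clm:phase}
$\sum_{t\in V}(h(z_t)-1)\ge(\rho-1)L^d\big(X-\ell(\Omega)-2wE-\eps X\big)-2\eps|V|-O(L^d)$.
\end{claim}

When this bound is added to~\eqref{eqn:excess}, the term $\ell(\Omega)$ cancels. Since $wE\le\eps X+w$,
\[
\frac1{|V|}\sum_{t\in V}c(z_t)\ge1+(\rho-1)(1-5\eps)-2\eps-o(1) .
\]
As $\rho-1<\frac12$, the right-hand side is at least $\rho-5\eps$ for large $X$. \qed

\subsection{Proof of Claim~\ref{clm:flat}}\label{subsec:flat}

\paragraph{Nearby points.}
Let $t$ and $t'$ belong to the same boundary layer, with exponents satisfying $\|b-b'\|_\infty\le g$, where $wg\le X$. Write $t/t'$ in lowest terms. Its numerator or its denominator is odd, and hence at most $2^{wg}$. Since $t/t'\in(\frac12,2)$, both are at most $2^{wg+1}$.

If the layer is $V_0$, let $t''=\lcm(t,t')$, which lies in $[1,2^{wg+1})$. If it is $V_X$, let $t''=\gcd(t,t')$, which lies in $[2^{X-wg},2^{X+1})$. The exponent of $t''$ is the coordinatewise maximum or minimum of $b$ and $b'$, so $t''\in V$. Comparing both $T(t)$ and $T(t')$ with $T(t'')$, nestedness and~\eqref{eqn:Z} show that $T(t)/T(t')$ is a quotient of two positive integers, each at most $2^{wg+1+2Z}$. The case $g=1$, together with the doubling chains, proves rationality. We also obtain
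\begin{equation}\label{eqn:lipschitz}
\|\omega(t)-\omega(t')\|_\infty\le wg+1+2Z .
\end{equation}

\paragraph{Distant points.}
Identify a boundary layer with $\mathcal B$, and let $G=\lceil\kappa L\rceil$. For large $X$, we have $G+1\le L$ and $w(G+1)\le X$. Consider two points that differ in one coordinate. At least $G^{d-1}$ lines of $\mathcal B$ in that direction pass within $\ell_\infty$-distance $G$ of them. One of these lines contains at most $\delta L^d/G^{d-1}\le G$ exceptional points. Each of our two points is then within distance $G$ of a non-exceptional point of this line.

Walk along the line between the latter two points, skipping exceptional points. The step lengths $g_i$ satisfy $\sum_i(g_i-1)\le G$. The vector $\omega(t)$ depends only on the value $T(t)$, so we may erase every loop in the sequence of values. Fewer than $C$ steps remain, and by~\eqref{eqn:lipschitz} they change $\omega$ by at most $wG+C(w+1+2Z)$ in total. Hence, $\omega$ differs by at most $3wG+o(X)$ between the two original points.

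Changing one coordinate at a time, $\omega$ differs between any two points of the layer by at most $3dwG+o(X)=\frac{3\eps X}{4w}+o(X)\le E$. The claim follows, since $\omega(1)=0$ and $\omega(2^X)=\Omega$. \qed

\subsection{Proof of Claim~\ref{clm:phase}}\label{subsec:phase}

Apart from primes larger than $P$, the phase cost of a point $t$ with exponent $b$ is determined by $b-\omega(t)$. We show that this difference must take many values, using the fixed-point principle for monotone maps \citep{Tarski55}.

\paragraph{Admissible pairs.}
For $u\in\bbZ^d$, let $I_u=\{b\in\bbZ^d:u-E\one\le b\le u+\Omega+E\one\}$. A pair $(u,a)\in\bbZ^d\times\bbZ$ is \emph{admissible} if $I_u\subseteq\mathcal B$ and
\begin{equation}\label{eqn:admissible}
\ell(u)+\ell(\Omega)+wE-X-1<a\le\ell(u)-wE .
\end{equation}
These conditions ensure that $2^{-a}p^b\in V$ for all $b\in I_u$. Since $\Omega_j+2E\le2X$ for every $j$, at least $(L-2X)^d\ge(1-\eps)L^d$ vectors $u$ have $I_u\subseteq\mathcal B$. For each of them, at least $X-\ell(\Omega)-2wE$ integers $a$ satisfy~\eqref{eqn:admissible}. The number of admissible pairs is therefore
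\begin{equation}\label{eqn:count}
N_{\mathrm{adm}}\ge L^d\big(X-\ell(\Omega)-2wE-\eps X\big) .
\end{equation}

\paragraph{Fixed points.}
For an admissible pair, consider the map $b\mapsto u+\omega(2^{-a}p^b)$. It is monotone by nestedness, and it maps $I_u$ into itself by~\eqref{eqn:sandwich}. Its iterates from $u-E\one$ are thus non-decreasing, and they stabilize at a fixed point $b(u,a)$. Let $t(u,a)=2^{-a}p^{b(u,a)}$. These points have three properties.
\begin{enumerate}
\item \emph{They are distinct.} A point $t$ determines $a$ and $b$ by unique factorization, and then $u=b-\omega(t)$.
\item \emph{Their phases are prescribed.} Write $T(t)/T(1)=2^k\cdot p^{\omega(t)}\cdot q(t)$, where the rational number $q(t)$ involves only primes larger than $P$. For $t=t(u,a)$, we get $h(z_t)=h(T(1)\,q(t)/p^u)$.
\item \emph{They form divisibility chains.} Let $u'=u+(1,0,\ldots,0)$, and suppose that $(u,a)$ and $(u',a)$ are both admissible. By induction, each iterate for $u$ is coordinatewise at most the corresponding iterate for $u'$. Hence, $t(u',a)/t(u,a)\in\bbN$.
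\end{enumerate}

\paragraph{Equidistribution.}
Group the admissible pairs into \emph{strings} according to $(a,u_2,\ldots,u_d)$. Within a string, $u_1$ runs over consecutive integers. There are at most $2L^d$ strings: we have at most $L^{d-1}$ choices for $(u_2,\ldots,u_d)$, and then~\eqref{eqn:admissible} leaves at most $L\log3+X+2\le2L$ choices for $a$.

By property~3, the values of $T$ along a string form a divisibility chain, whose total ratio is at most $2^{X+1+2Z}\le2^{2X}$. Whenever $q$ changes, $T$ grows by a factor of more than $P$. Each string therefore splits into at most $1+2X/\log P$ segments on which $q$ is constant. By property~2, the phase costs along such a segment are $h(z),h(z/3),h(z/9),\ldots$ for some $z$, so~\eqref{eqn:weyl} applies. By property~1, no point is counted twice, and all remaining points have $h\ge1$. We conclude that
\[
\sum_{t\in V}(h(z_t)-1)\ge(\rho-1-\eps)N_{\mathrm{adm}}-2L^d\Big(1+\frac{2X}{\log P}\Big)B .
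\]
The claim follows from~\eqref{eqn:count}, since $N_{\mathrm{adm}}\le|V|$ and $4B/\log P\le\eps$. \qed

\section{The Reduction from Unique Games}\label{sec:reduction}

In this section, we prove the next lemma in both settings. Theorems~\ref{thm:unconstrained} and~\ref{thm:constrained} follow by taking $\eps$ small enough. We use the long-code and influence-decoding framework of \citet{KhotKMO07}, with an alphabet whose symbols rescale the network of Section~\ref{sec:rigidity}.

\begin{lemma}\label{lem:reduction}
For every rational $\eps\in(0,\frac1{10})$ there is a $\xi>0$ such that, for every fixed $R$, a unique game with $R$ labels can be mapped in polynomial time to an instance with the following properties.
\begin{enumerate}
\item If the game has value at least $1-\xi$, some feasible policy has $F(T)\le1+6\eps$.
\item If the game has value at most $\xi$, every feasible policy has $F(T)\ge\rho-7\eps$.
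\end{enumerate}
\end{lemma}

\subsection{The construction}

\paragraph{Choice of parameters.}
Take $P$, $M$ and $\delta$ from Lemma~\ref{lem:rigidity}. The remaining constants are fixed in the following order:
\begin{itemize}
\item $\Lambda=\frac{16}{\eps^2\delta}$, an integer $m$ with $\frac{4\Lambda^5}{\eps\sqrt m}+\frac1m\le\frac{\eps\delta}4$, and $\eta=\frac1{3m}$;
\item an integer $D$ with $(1-\eta)^{2D}\le m^{-2}$, and $\beta=(2\cdot25^Dm^8)^{-1}$;
\item $C=\frac2\beta\lceil\frac2{\eta\eps}\rceil$, and $X$ large enough for Lemma~\ref{lem:rigidity}, which fixes $V$;
\item the alphabet $\Gamma$ defined below, and finally $\xi=\min\{\eta,\ \beta/(|\Gamma|^DD^2)\}$.
\end{itemize}
In particular, $C$ depends on neither $X$ nor $\Gamma$.

\paragraph{Windows and the alphabet.}
Partition each of $V_0$ and $V_X$ into at most $\lceil\frac2{\eta\eps}\rceil$ nonempty \emph{windows}, so that $|\log(t/t')|\le\frac{\eta\eps}2$ whenever $t$ and $t'$ share a window. Fix a representative $t_W$ of each window $W$. For a large integer $L'$, let
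\[
\Gamma=\{2^{-a}p^b:a\in\bbZ,\ b\in\{0,\ldots,L'-1\}^d\}\cap[1,2^\eps) .
\]
As $L'\to\infty$, the numbers $\ell(b)$ equidistribute modulo $1$, so $|\Gamma|=(\eps+o(1))(L')^d$. Let $t\in W$ and $\gamma\in\Gamma$. The number $\gamma t_W/t$ belongs to $\Gamma$ unless the exponent of $\gamma$ is within distance $L$ of the boundary of its box, or $\log\gamma$ falls in a fixed interval of length at most $\frac{\eta\eps}2$. This excludes at most an $\frac\eta2+o(1)$ fraction of $\Gamma$. We can therefore fix $L'$, and a permutation $\tau_t$ of $\Gamma$ for each window $W$ and $t\in W$, such that
\begin{equation}\label{eqn:twist}
\Pr_{\gamma\in\Gamma}\big[t\cdot\tau_t(\gamma)\ne t_W\cdot\gamma\big]\le\eta .
\end{equation}

\paragraph{Commodities and arcs.}
For every right vertex $v$ of the game and every $y\in\Gamma^R$, create a copy of $V$, with commodities $(v,y,t)$. There is an arc from $(v,y,t')$ to $(v,y,t)$ whenever $t'/t$ is an integer larger than $1$. Let $\nu_v$ be the fraction of edges incident to $v$, which we may assume to be positive. Commodity $i=(v,y,t)$ has weight
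\[
\mu_i=\frac{\nu_v}{|\Gamma|^R}\cdot\Big(\frac1{|V|}+\frac\eps{L^d}\cdot\one[t\in V_0\cup V_X]\Big),
\]
and these weights sum to $1+2\eps$. In the unconstrained setting, put $K_i=\frac{\mu_it}2$ and $H_i=\frac{\mu_i}{2t}$. In the constrained setting, put $K_i=0$ and $H_i=\frac{\mu_i}t$, and add the resource constraint $\frac t{T_i}\le1$. In either case, the individual cost of $i$ is $\mu_i\cdot c(T_i/t)$.

\paragraph{Families.}
For an edge $(u,v)$, a boundary point $t$ and a vector $x\in\Gamma^R$, let $i(uv,t,x)$ be the commodity $(v,y,t)$ with $y_k=\tau_t(x_{\pi_{uv}(k)})$ for all $k\in[R]$. A random family is generated as follows.
\begin{enumerate}
\item Independently choose the left endpoint $u$ of a uniform edge, the window $W$ of a uniform point of $V_0\cup V_X$, and a uniform $x\in\Gamma^R$. Let $s\in\{0,X\}$ be the layer of $W$.
\item Draw $m$ independent \emph{samples}. For each one, choose a uniform edge $(u,v)$ at $u$ and a uniform $t\in W$, form $x'$ by resampling each coordinate of $x$ independently with probability $\eta$, and output $i(uv,t,x')$.
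\end{enumerate}
Each possible set $S$ of outputs is a family, with $K_S=\eps2^s\Pr[S]$; note that $S$ determines $s$. The total joint ordering cost of a policy is then
\begin{equation}\label{eqn:joint}
\eps\cdot\Ex\big[2^s\cdot\dens(\{T_i:i\in S\})\big] .
\end{equation}
Since $V$, $\Gamma$, $m$ and $R$ are fixed, the instance can be written down in polynomial time.

\subsection{Proof of Lemma~\ref{lem:reduction}}

\paragraph{Completeness.}
Let $\sigma$ satisfy at least a $1-\xi$ fraction of the edges, and set $T_{(v,y,t)}=y_{\sigma(v)}\cdot t$. Each copy uses a rescaling of its ideal policy by a factor in $[1,1+\eps]$. The policy is therefore feasible, and its individual costs sum to at most $(1+2\eps)(1+\eps)$.

A sample has interval $t_W\cdot x_{\sigma(u)}$, unless its edge is violated, coordinate $\sigma(u)$ is resampled, or $x_{\sigma(u)}$ belongs to the event in~\eqref{eqn:twist}. The expected number of distinct intervals in a family is thus at most $1+m(\xi+2\eta)\le2$. Each of them is at least $2^s$, so~\eqref{eqn:joint} is at most $2\eps$. Altogether, $F(T)\le1+6\eps$.

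\paragraph{Soundness: Classifying intervals.}
Suppose that the game has value at most $\xi$. Let $T$ be a feasible policy, where we may assume that $F(T)\le2$. For each pair $(u,W)$ and each $a>0$, define $f_a:\Gamma^R\to[0,1]$ by
\[
f_a(x)=\Pr\big[T_{i(uv,t,x)}=a\big],
\]
where the probability is over a uniform edge at $u$ and a uniform $t\in W$. Only finitely many of these functions are nonzero, and $\sum_af_a=1$. With respect to $(u,W)$, call $a$ \emph{popular} if $\Ex f_a\ge\beta$, \emph{extreme} if $a/2^s\notin[\frac1\Lambda,\Lambda]$, and \emph{rare} if it is neither.

For a single sample $(v,y,t)$, its edge, the vector $y$ and the point $t\in V_0\cup V_X$ are independent and uniform. In particular, commodity $i$ is sampled with probability at most $\frac{\mu_i}{2\eps}$. An extreme interval has $c(T_i/t)\ge\frac\Lambda4$. Since $F(T)\le2$, a sample has an extreme interval with probability at most $\frac4{\eps\Lambda}=\frac{\eps\delta}4$.

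\paragraph{Soundness: Rare intervals are expensive.}
Write $(\mathcal Nf)(x)=\Ex[f(x')\mid x]$. Given $(u,W,x)$, the intervals of the $m$ samples are independent, and each equals $a$ with probability $(\mathcal Nf_a)(x)$. The next two claims state that rare intervals seldom coincide, and that many distinct intervals force many joint orders. They are proved in Section~\ref{subsec:collision} and Appendix~\ref{app:density}.

\begin{claim}\label{clm:collision}
$\Ex_{u,W}\big[\sum_{a\text{ rare}}\|\mathcal Nf_a\|_2^2\big]\le\frac2{m^2}$.
\end{claim}

\begin{claim}\label{clm:density}
Every set $Y\subseteq[\frac1\Lambda,\Lambda]$ of $k$ numbers has $\dens(Y)\ge\frac{\sqrt k}{2\Lambda^5}$.
\end{claim}

Let $\zeta$ be the probability that a sample has a rare interval, and let $k\le m$ be the number of distinct rare intervals in the family. Using $1-(1-y)^m\ge my-\frac{m^2y^2}2$ for $y\in[0,1]$, Claim~\ref{clm:collision} gives $\Ex[k]\ge m\zeta-1$. By~\eqref{eqn:joint}, Claim~\ref{clm:density} and $\sqrt k\ge k/\sqrt m$,
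\[
2\ge F(T)\ge\eps\cdot\frac{m\zeta-1}{2\Lambda^5\sqrt m} .
\]
By the choice of $m$, it follows that $\zeta\le\frac{\eps\delta}4$.

\paragraph{Soundness: Applying rigidity.}
We have shown that the interval of a sample is popular with probability at least $1-\frac{\eps\delta}2$. Choose a uniform edge $(u,v)$ and a uniform $y\in\Gamma^R$. By Markov's inequality, with probability at least $1-\eps$, all but $\delta L^d$ of the $2L^d$ boundary points in the copy $(v,y)$ have intervals that are popular for $u$ and their own window. There are at most $\frac1\beta$ popular values per window, and hence at most $C$ in total. On such a copy, $T$ is nested and $(C,\delta)$-coarse. Lemma~\ref{lem:rigidity} now gives $F(T)\ge(1-\eps)(\rho-5\eps)\ge\rho-7\eps$. \qed

\subsection{Proof of Claim~\ref{clm:collision}}\label{subsec:collision}

\paragraph{Influences.}
Norms are taken with respect to the uniform probability measure on $\Gamma^R$. Every function has an orthogonal Efron--Stein decomposition $f=\sum_{A\subseteq[R]}f^A$, where $f^A$ depends only on the coordinates in $A$ and has mean zero in each of them. Moreover, $\mathcal Nf=\sum_A(1-\eta)^{|A|}f^A$; see \citet[Chap.~8]{ODonnell14}. Define
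\[
f^{\le D}=\sum_{|A|\le D}f^A,\qquad\Inf_k(f)=\sum_{A\ni k,\ |A|\le D}\|f^A\|_2^2 .
\]
The functional $\Inf_k$ is convex, is unchanged by permuting the alphabet, and satisfies $\sum_k\Inf_k(f)\le D\|f\|_2^2$. The following inequality is of a standard type; compare \citet[Sec.~10.4]{ODonnell14} and \citet{KeevashLLM24}. We include a proof in Appendix~\ref{app:moment}.

\begin{claim}\label{clm:moment}
$\|f^{\le D}\|_4^4\le25^D\big(\|f\|_2^4+|\Gamma|^D\sum_k\Inf_k(f)^2\big)$.
\end{claim}

\paragraph{A bound for fixed $(u,W)$.}
Let $I_k=\sum_a\Inf_k(f_a)$. As $0\le f_a\le1$, we have $\|f_a\|_2^2\le\Ex f_a$, so $\|f_a\|_2^4\le\beta\cdot\Ex f_a$ for rare $a$. In addition,
\[
\|\mathcal Nf_a\|_2^2\le(1-\eta)^{2D}\,\Ex f_a+\langle f_a^{\le D},f_a\rangle\le m^{-2}\,\Ex f_a+\|f_a^{\le D}\|_4\,(\Ex f_a)^{3/4} .
\]
We sum over rare $a$, and use H\"older's inequality with $\sum_a\Ex f_a=1$, followed by Claim~\ref{clm:moment}:
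\begin{equation}\label{eqn:fixeduW}
\sum_{a\text{ rare}}\|\mathcal Nf_a\|_2^2\le m^{-2}+\Big(25^D\Big(\beta+|\Gamma|^D\sum_kI_k^2\Big)\Big)^{1/4}.
\end{equation}

\paragraph{Decoding a labeling.}
Fix $W$. For a right vertex $v$ and a left vertex $u$, define
\[
J_k(v)=\Ex_{t\in W}\Big[\sum_a\Inf_k\big(y\mapsto\one[T_{(v,y,t)}=a]\big)\Big],\qquad
J_k(u)=\Ex\big[J_{\pi_{uv}^{-1}(k)}(v)\big],
\]
where the second expectation is over a uniform edge at $u$. At every vertex, $\sum_kJ_k\le D$. By convexity, the numbers $I_k$ of the pair $(u,W)$ satisfy $I_k\le J_k(u)$.

Label the vertices independently, choosing label $k$ with probability at least $J_k/D$. The expected fraction of satisfied edges is at least $D^{-2}\,\Ex_u[\sum_kJ_k(u)^2]$, and it is at most $\xi$. Hence, $|\Gamma|^D\,\Ex_u[\sum_kI_k^2]\le|\Gamma|^DD^2\xi\le\beta$. By Jensen's inequality, the average of~\eqref{eqn:fixeduW} over $u$ is at most $m^{-2}+(2\cdot25^D\beta)^{1/4}=2m^{-2}$. \qed

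\section{Time-Varying Policies}\label{sec:varying}

In this section, we prove Theorem~\ref{thm:varying}. The use of time-varying lot sizes to attain feasibility goes back to \citet{Dobson87}. The pattern of orders below is the logarithmic sequence of \citet{deBruijnE49}.

\subsection{The logarithmic policy}

\paragraph{The model.}
A time-varying policy gives each commodity a locally finite set $\Pi_i\subseteq[0,\infty)$ of ordering times, with $0\in\Pi_i$. It is nested if $\Pi_i\subseteq\Pi_j$ for every $(i,j)\in\mathcal A$. Over a horizon $[0,\Delta)$, orders incur costs and consume resources as before. Each piece of length $x$ into which $\Pi_i$ cuts the horizon has holding cost $H_ix^2$. Cost and consumption rates are upper limits of time averages. Substituting $T_i=\Delta/|\Pi_i\cap[0,\Delta)|$ and applying the Cauchy--Schwarz inequality shows that $\opt\eqref{eqn:P}$ remains a lower bound.

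\paragraph{Policy description.}
Let $\Delta_0=\lceil\frac1\eps\rceil\cdot\max_iT_i^*$ and $M_i=\lfloor\Delta_0/T_i^*\rfloor\ge\frac1\eps$. The policy repeats with cycle length $\Delta_0$, and commodity $i$ is ordered at the times
\[
\Delta_0\cdot\log k\pmod{\Delta_0},\qquad k=M_i,\ldots,2M_i-1 .
\]
Doubling $k$ does not change its time, so we obtain the same set by taking all $k<2M_i$. These sets therefore grow with $M_i$. It follows that the policy is nested, and that each family is ordered exactly as often as its most frequent member. Since $M_i/\Delta_0\le1/T_i^*$, every resource constraint holds over each cycle, and ordering costs do not exceed those in~\eqref{eqn:P}.

\paragraph{Performance guarantee.}
By the inequality $\ln(1+\frac1k)\le1/\sqrt{k(k+1)}$, the average holding cost of commodity $i$ is
\[
H_i\Delta_0\sum_{k=M_i}^{2M_i-1}\log^2\Big(1+\frac1k\Big)\le\frac{H_i\Delta_0}{\ln^22}\cdot\frac1{2M_i}\le\frac{1+\eps}{2\ln^22}\cdot H_iT_i^* .
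\]
The same argument applies to a near-optimal solution of~\eqref{eqn:P}, which is computable in polynomial time. This proves the first part of the theorem.

\subsection{Optimality of the constant}

\paragraph{The instance.}
Fix a rational $q>1$ and a large perfect square $n$. Take commodities $0,\ldots,n$, with arcs requiring $\Pi_0\subseteq\cdots\subseteq\Pi_n$. Commodity $i$ has $K_i=0$, and a resource limits its ordering rate to $q^i$. Let $H_i=q^i$ for $0<i<n$, and $H_i=\sqrt n\,q^i$ for $i\in\{0,n\}$. Then $\opt\eqref{eqn:P}=n-1+2\sqrt n$. Consider a feasible policy of cost $\psi n$, where we may assume that $\psi\le2$.

\paragraph{An entropy bound.}
Fix a long horizon $\Delta$; we omit errors that vanish as $\Delta\to\infty$. Summing over the lengths $x$ of the pieces cut out by $\Pi_i$, put
\[
N_i=\frac1\Delta\sum1,\qquad Q_i=\frac1\Delta\sum x^2,\qquad\mathcal E_i=-\frac1\Delta\sum x\ln x .
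\]
Then $N_i\le q^i$ and $\sum_{0<i<n}q^iQ_i\le\psi n$, while $Q_0$ and $q^nQ_n$ are at most $2\sqrt n$. Jensen's inequality gives $-\ln Q_i\le\mathcal E_i\le\ln N_i$, so $\mathcal E_n-\mathcal E_0\ge n\ln q-\ln(2\sqrt n)$.

The binary entropy of $\theta\in[0,1]$, in bits, is at most $2\sqrt{\theta(1-\theta)}$ \citep[see][]{Topsoe01}. Hence, splitting a piece into lengths $x$ and $x'$ increases $\Delta\mathcal E$ by at most
\[
2\ln2\cdot\sqrt{xx'}\le\tfrac12q^{-i}+q^i\ln^22\cdot2xx' .
\]
The same split increases $\Delta N$ by $1$ and decreases $\Delta Q$ by $2xx'$. We pass from $\Pi_{i-1}$ to $\Pi_i$ one split at a time, and then sum by parts:
\begin{align*}
\mathcal E_n-\mathcal E_0&\le\frac12\sum_{i=1}^nq^{-i}(N_i-N_{i-1})+\ln^22\cdot\sum_{i=1}^nq^i(Q_{i-1}-Q_i)\\
&\le(q-1)\Big(\frac12+\psi\ln^22\Big)n+O(\sqrt n) .
\end{align*}
Comparing the two bounds yields $\psi\ln^22\ge\frac{\ln q}{q-1}-\frac12-O(n^{-1/2})$. The right-hand side tends to $\frac12$ as $n\to\infty$ and then $q\to1$, which completes the proof of Theorem~\ref{thm:varying}. \qed

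\section{Concluding Remarks}

We close with two extensions and a comment on the scope of the lower bounds.

\paragraph{Submodular ordering costs.}
Family costs define a weighted coverage function, which is monotone and submodular. Theorems~\ref{thm:unconstrained} and~\ref{thm:constrained} therefore also hold for periodic nested policies under monotone submodular ordering costs.

\paragraph{Staggered starting times.}
Both theorems remain valid when each commodity may begin its periodic schedule at an arbitrary offset. Nestedness still forces integer ratios. The proof of Claim~\ref{clm:density} only needs the common orders of two commodities to have density at most $1/\lcm$, which is true for all offsets.

\paragraph{Scope.}
Our reduction uses both nestedness and overlapping families, and it concerns periodic policies. It does not determine the threshold of the single-family problem of \citet{Segev26}, of networks without families, or of non-nested or time-varying policies. It does show that a general-purpose improvement on either of Roundy's constants must give up periodicity or nestedness.

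\appendix
\section{Additional Proofs}

\subsection{Proof of Claim~\ref{clm:density}}\label{app:density}

Assume that $k\ge1$. For each moment in time, count the elements of $Y$ of which it is an integer multiple. The Cauchy--Schwarz inequality, applied to these counts, gives
\[
\dens(Y)\ge\Big(\sum_{y\in Y}\frac1y\Big)^2\Big/\sum_{y,y'\in Y}\frac1{\lcm(y,y')},
\]
where incommensurable pairs contribute $0$ to the denominator. The numerator is at least $k^2/\Lambda^2$.

Fix $y$. If $y'/y=j/j'$ in lowest terms, then $\lcm(y,y')=jy\ge j/\Lambda$ and $j'\le j\Lambda^2$. Thus, at most $j\Lambda^2$ elements $y'$ share a given $j$. Those with $j\le\sqrt k$ contribute at most $\Lambda^3\sqrt k$ in total, and the others contribute at most $k\cdot\Lambda/\sqrt k$. Summing over $y$, the denominator is at most $2\Lambda^3k^{3/2}$, and the claim follows. \qed

\subsection{Proof of Claim~\ref{clm:moment}}\label{app:moment}

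Let $e$ be a fixed Euclidean vector, and let $U$ be a random vector with mean zero. Then
\begin{align}
\Ex|e+U|^4&=|e|^4+2|e|^2\,\Ex|U|^2+\Ex\big(2\langle e,U\rangle+|U|^2\big)^2\nonumber\\
&\le|e|^4+10|e|^2\,\Ex|U|^2+2\,\Ex|U|^4\;\le\;\Ex\big(|e|^2+5|U|^2\big)^2 .\label{eqn:onestep}
\end{align}
Write $g=f^{\le D}$. For $0\le j\le R$, define the vector-valued function
\[
\Phi_j=\Big(5^{|A_0|/2}\sum_{A:\,A\cap[j]=A_0}g^A\Big)_{A_0\subseteq[j]} .
\]
Fix all coordinates other than $j$, and write $\Phi_{j-1}=e+U$, where $U$ collects the terms with $j\in A$. Then $e$ is constant, $U$ has mean zero, and $\Phi_j=(e,\sqrt5\,U)$. By~\eqref{eqn:onestep}, $\Ex|\Phi_{j-1}|^4\le\Ex|\Phi_j|^4$. Since $\Phi_0=g$,
\[
\|g\|_4^4\le\Ex|\Phi_R|^4\le25^D\sum_{A,A'}\Ex\big[(g^A)^2(g^{A'})^2\big] .
\]
When $A$ and $A'$ are disjoint, the two factors are independent, so these pairs contribute at most $\|g\|_2^4\le\|f\|_2^4$. For the other pairs, we use the pointwise bound $(g^A)^2\le|\Gamma|^D\|g^A\|_2^2$, which holds because $g^A$ depends on at most $D$ coordinates. Every such pair shares some coordinate $k$, so together they contribute at most $|\Gamma|^D\sum_k\Inf_k(f)^2$. \qed

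\end{document}
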